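\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\title{On the Rankin--Selberg problem: the sixth, seventh and eighth power moments of the Riesz mean error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic formula for the $k$-th power moment, $3\le k\le 8$, of the error term
$\Delta_1(x;\varphi)$ in the first Riesz mean of the Rankin--Selberg coefficients. Such a formula
was known for $k\le5$. We also prove that $\Delta_1(x;\varphi)\ll x^{7/6+\eps}$. The main tool is a
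large value estimate for nonlinear twists of the symmetric square coefficients, which is nontrivial
as soon as the length of the sum exceeds the size of the phase.
\end{abstract}

\section{Introduction and main results}

Let $\varphi$ be a fixed holomorphic Hecke cusp form of weight $\kappa$ for $SL_2(\mathbb Z)$, with
Fourier coefficients $a(n)$ and $a(1)=1$. Define $c_n\ge0$ and $\lambda(m)$ by
$$
Z(s)=\sum_{n\ge1}\frac{c_n}{n^s}=\zeta(2s)\sum_{n\ge1}\frac{|a(n)|^2}{n^{s+\kappa-1}}
=\zeta(s)\sum_{m\ge1}\frac{\lambda(m)}{m^s}.
$$
The last series is $L(s,\mathrm{sym}^2\varphi)$. Deligne's theorem gives $|\lambda(m)|\le d_3(m)$ and
$c_n\ll n^\eps$. Let $C_\varphi$ be the residue of $Z(s)$ at $s=1$. Rankin and Selberg showed that
$\sum_{n\le x}c_n=C_\varphi x+O(x^{3/5})$. The exponent $3/5$ was first lowered by Huang \cite{H}.
Dasgupta, Leung and Young \cite{DLY}, working with Maass forms, reached $4/7+\eps$.

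We are concerned with the error term of the first Riesz mean,
$$
\Delta_1(x;\varphi):=\sum_{n\le x}(x-n)c_n-\tfrac12C_\varphi x^2-Z(0)x .
$$
Ivi\'c, Matsumoto and Tanigawa \cite{IMT} obtained the bound $\Delta_1(x;\varphi)\ll x^{6/5}$ and an
asymptotic formula for the mean square. Ivi\'c \cite{I2} bounded the fourth moment. These moment
results agree with the following

\medskip\noindent{\bf Conjecture.} $\Delta_1(x;\varphi)\ll x^{9/8+\eps}$.\medskip

Tanigawa, Zhai and Zhang \cite{TZZ} proved that
\begin{equation}\label{A0}
\int_T^{2T}|\Delta_1(x;\varphi)|^Adx\ll T^{1+9A/8+\eps}
\end{equation}
for $0\le A\le16/3$, and they deduced asymptotic formulas for the third, fourth and fifth moments.
We know of no later extension of this range. See \cite{Z} for a recent survey of such problems.

In this paper we evaluate the moments up to the eighth. We begin with the upper bounds.

\begin{thm}\label{T1} We have
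\begin{equation}\label{point}
\Delta_1(x;\varphi)\ll x^{7/6+\eps}.
\end{equation}
Moreover, for fixed $A\ge0$,
\begin{equation}\label{upper}
\int_T^{2T}|\Delta_1(x;\varphi)|^Adx\ll
\begin{cases}T^{1+9A/8},&\text{if }0\le A\le8,\\ T^{(4+7A)/6+\eps},&\text{if }A>8.\end{cases}
\end{equation}
\end{thm}

\begin{rem}
The first bound in \eqref{upper} contains no $\eps$ and no logarithm. The exponent $7/6$ is the one
that the usual contour argument gives under the Lindel\"of hypothesis for $Z(s)$. With the second
moment bound of \cite{DLY}, that argument gives $19/16+\eps$. This just misses the condition for the
sixth moment in \cite[Remark 2]{TZZ}.
\end{rem}

To state the asymptotic formulas we use the constants of \cite{TZZ}. For $1\le l<k$ let
\begin{gather}
s_{k;l}(c):=\sum_{\sqrt[4]{n_1}+\cdots+\sqrt[4]{n_l}=\sqrt[4]{n_{l+1}}+\cdots+\sqrt[4]{n_k}}
\frac{c_{n_1}\cdots c_{n_k}}{(n_1\cdots n_k)^{7/8}},\label{skl}\\
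B_k(c):=\sum_{l=1}^{k-1}\binom{k-1}{l}s_{k;l}(c)\cos\frac{\pi(k-2l)}4 .\label{Bk}
\end{gather}
We also put $\delta_k:=3/(4^k+2k+8)$.

\begin{thm}\label{T2} For $k=3,4,5,6,7$ we have
$$
\int_1^T\Delta_1^k(x;\varphi)dx=\frac{B_k(c)}{(8+9k)2^{3k-4}\pi^{2k}}T^{1+9k/8}
+O(T^{1+9k/8-\delta_k+\eps}).
$$
\end{thm}

\begin{rem}
The savings $\delta_3=1/26$, $\delta_4=3/272$ and $\delta_5=3/1042$ improve the values $7/248$,
$3/662$ and $3/5192$ of \cite{TZZ}.
\end{rem}

At the endpoint of the range we save a power of the logarithm.

\begin{thm}\label{T3} The formula of Theorem \ref{T2} holds for $k=8$ with the error term
$O(T^{10}(\log T)^{-1/8})$.
\end{thm}

\begin{cor} The three new moments are
\begin{align*}
\int_1^T\Delta_1^6(x;\varphi)dx&=\frac{B_6(c)}{1015808\,\pi^{12}}T^{31/4}+O(T^{31/4-1/1372+\eps}),\\
\int_1^T\Delta_1^7(x;\varphi)dx&=\frac{B_7(c)}{9306112\,\pi^{14}}T^{71/8}+O(T^{71/8-3/16406+\eps}),\\
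\int_1^T\Delta_1^8(x;\varphi)dx&=\frac{B_8(c)}{83886080\,\pi^{16}}T^{10}+O(T^{10}(\log T)^{-1/8}).
\end{align*}
\end{cor}

These results rest on Theorem \ref{T4} below. Its simplest case says that, for a smooth weight $w$
and $M\le t^2$,
\begin{equation}\label{twist}
\sum_m\lambda(m)w(m/M)e\big(t(m/M)^{1/4}\big)\ll M^{5/6}t^{1/6}.
\end{equation}
This is nontrivial as soon as $M$ exceeds $t$. The bound $M^{3/4+\eps}t^{3/10}$ for such $GL_3$
sums, due to Kumar, Mallesham and Singh \cite{KMS} and Huang \cite{H}, requires $M>t^{6/5}$.

We use a Farey dissection followed by Vorono\"\i\ summation, as in the work of Jutila \cite{J},
Miller \cite{Mi} and Munshi \cite{Mu}. As in \cite{ALM} and \cite{DLY}, this leads to a large sieve
inequality for Kloosterman sums, which is treated by duality and Poisson summation. Our additional
step is a second use of Cauchy's inequality with one of the two moduli fixed. It makes the
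arithmetic phase linear, and the remaining analytic phase turns out to be concave. The passage from
large values to moments follows Ivi\'c \cite[Chapter 13]{I1} and \cite{TZZ}.

\begin{rem}
The Conjecture would give an asymptotic formula for every $k$. We do not prove \eqref{A0} for any
$A>8$, and we obtain no power saving for $k=8$. By our method, either would need a power saving in
\eqref{twist} when $M\asymp t$.
\end{rem}

\noindent{\bf Notation.} We write $e(x)=e^{2\pi ix}$, and $S(m,n;q)$ is the Kloosterman sum. The
number $\eps>0$ is arbitrarily small and $B$ is arbitrarily large. Real numbers $t_j$ are \emph{well
spaced} if $|t_i-t_j|\gg1$ for $i\ne j$. We let $\cW$ be the class of smooth functions $w$ supported
in $[1/4,2]$ whose derivatives of each order are bounded by given constants. For a sequence, $\|b\|$
is its $\ell^2$ norm.

\section{Preliminary Lemmas}

\begin{lem}\label{LIMT} For $1\ll N\ll x^2$ we have
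$$
\Delta_1(x;\varphi)=\frac{x^{9/8}}{(2\pi)^{2}}\sum_{n\le N}\frac{c_n}{n^{7/8}}
\cos\Big(8\pi\sqrt[4]{nx}-\frac\pi4\Big)+O(x^{1+\eps}+x^{3/2+\eps}N^{-1/2}).
$$
\end{lem}

\begin{proof} See \cite[Lemma 2]{IMT} or \cite[Lemma 2.1]{TZZ}. \end{proof}

\begin{lem}\label{Lroots} Let $k\ge3$. If $\alpha=\sqrt[4]{n_1}\pm\cdots\pm\sqrt[4]{n_k}\ne0$, then
$|\alpha|\gg(\max n_j)^{-(4^{k-2}-1/4)}$. The terms of \eqref{skl} with $\max n_j>y$ contribute
$O(y^{-3/4+\eps})$.
\end{lem}

\begin{proof} These are Lemmas 2.3 and 2.4 of \cite{TZZ}. \end{proof}

By Gelbart and Jacquet \cite{GJ}, $\mathrm{sym}^2\varphi$ is a self-dual cusp form of level one on
$GL_3$. Its Fourier coefficients are
$\lambda(\ell,m)=\sum_{d\mid(\ell,m)}\mu(d)\lambda(\ell/d)\lambda(m/d)$.

\begin{lem}\label{Lcoef} For $M\ge1$ we have
$$
\sum_{m\le M}|\lambda(\ell,m)|^2\ll\ell^\eps M,\qquad \sum_{m\le M}|\lambda(m)|\ll M(\log 2M)^{-1/6}.
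$$
\end{lem}

\begin{proof}
For $\ell=1$ the first bound is the Rankin--Selberg estimate on $GL_3$. The general case follows
from the formula for $\lambda(\ell,m)$. By the Sato--Tate theorem \cite{BGHT}, the mean value of
$|\lambda(p)|$ over the primes is
$$
\frac2\pi\int_0^\pi|\sin3\theta|\sin\theta\,d\theta=\frac{3\sqrt3}{2\pi}<\frac56 .
$$
By Shiu's theorem \cite{Sh}, the second sum is
$\ll M(\log 2M)^{-1}\exp(\sum_{p\le M}|\lambda(p)|/p)$, and the second bound follows.
\end{proof}

\begin{lem}\label{LVor} Let $(a,q)=1$ and $f\in C_c^\infty(0,\infty)$. Then
$$
\sum_n\lambda(n)e\Big(\frac{an}q\Big)f(n)=\sum_\pm\sum_{\ell\mid q}\sum_{m\ge1}
\frac{\ell\lambda(\ell,m)}{q^2}S\Big(\pm\bar a,m;\frac q\ell\Big)
\int f(z)\mathcal J_\pm\Big(\frac{\ell^2mz}{q^3}\Big)dz .
$$
Each kernel $\mathcal J_\pm(x)$ is a sum of at most two functions $x^{-1/3}e(\pm3x^{1/3})U(x)$,
where $x^jU^{(j)}(x)\ll_j1$ for all $x>0$.
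\end{lem}

\begin{proof}
The summation formula is due to Miller and Schmid \cite[Theorem 1.18]{MS}. For the kernels, and
their asymptotic expansions with derivatives when $x\ge1$, see Qi \cite[Chapters 1--3]{Q}. The
kernels are Mellin--Barnes integrals of the gamma quotients of $\mathrm{sym}^2\varphi$ and of its
twist by the sign character. These quotients have no poles in $\Re s>0$, so the contour may be
taken in $\Re s\le1/3$. This gives $x^j\mathcal J_\pm^{(j)}(x)\ll x^{-1/3}$ for $x\le2$, which
covers the remaining range.
\end{proof}

If $x\asymp K_1^3$, then Mellin inversion with a smooth cutoff gives
\begin{equation}\label{sep}
x^{-1/3}U(x)=K_1^{-1}\int_{\mathbb R}\widetilde U(v)x^{iv}dv,\qquad\int_{\mathbb R}|\widetilde U(v)|dv\ll1 .
\end{equation}
We shall use this to separate variables.

\begin{lem}\label{Lclass} Let $M\ge1/2$, $\tau\ge1$, and let $b_m$ $(m\asymp M)$ be complex numbers.
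For $\beta\in\{1/3,1/4\}$ and any interval $I$,
\begin{equation}\label{mvt}
\int_I\Big|\sum_mb_me(t(m/M)^\beta)\Big|^2dt\ll(|I|+M)\|b\|^2 .
\end{equation}
If $t_1,\dots,t_J\in[\tau,4\tau]$ are well spaced and $w_j\in\cW$, then
\begin{equation}\label{HM}
\sum_{j\le J}\Big|\sum_mb_mw_j(m/M)e(t_j(m/M)^{1/4})\Big|^2\ll\big(M+\min(\tau,J\tau^{1/2})\big)\|b\|^2 .
\end{equation}
If $b_m\ll M^\eps$, then
\begin{equation}\label{fourth}
\frac1\tau\int_\tau^{2\tau}\Big|\sum_mb_me(t(m/M)^{1/4})\Big|^4dt\ll M^\eps(M^2+M^4/\tau).
\end{equation}
\end{lem}

\begin{proof}
The bound \eqref{mvt} is the mean value theorem for frequencies spaced by $\gg1/M$.

Put $P(t)=\sum b_me(t(m/M)^{1/4})$. By Fourier inversion of $w_j(u^4)$, the $j$-th term of
\eqref{HM} is $\ll\int|P(t)|^2(1+|t-t_j|)^{-3}dt$. Hence \eqref{mvt} gives \eqref{HM} with the factor
$M+\tau$. Next, for $w\in\cW$ we have
$$
\sum_m w(m/M)e(t(m/M)^{1/4})\ll M(1+|t|)^{-2}+|t|^{1/2}.
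$$
This follows from Poisson summation if $|t|/M$ is small, and from the second derivative test
otherwise. Duality now gives the factor $M+J\tau^{1/2}$.

Finally, Robert and Sargos \cite[Theorem 2]{RS} proved that the inequality
$|m_1^{1/4}+m_2^{1/4}-m_3^{1/4}-m_4^{1/4}|\le M^{1/4}/\tau$ has $O(M^\eps(M^2+M^4/\tau))$ solutions
with $M<m_i\le2M$. This gives \eqref{fourth}.
\end{proof}

In the next two lemmas we put $\gamma(u)=u_1^{-4/9}u_2^{-5/9}$ for $u=(u_1,u_2)\in(0,\infty)^2$. The
Hessian of $\gamma$ is positive definite.

\begin{lem}\label{Lconc} Let $X,Y>0$, $Z\ge0$, $0<\omega\ll1$ and $s\ne s'$. Let $w_0$ be a smooth
function with bounded derivatives, supported in a fixed compact subset of $(0,\infty)^4$. Put
$$
w(u)=w_0\Big(u,\frac{s-\gamma(u)}\omega,\frac{s'-\gamma(u)}\omega\Big),\qquad
\psi(u)=\frac1{s-s'}\int_{s'}^s\sqrt{u_2\frac{z-\gamma(u)}\omega}\,dz .
$$
Then, uniformly in $\vartheta\in\mathbb R$,
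$$
\sum_{a,n}w\Big(\frac aX,\frac nY\Big)e\Big(\vartheta n\pm Z\psi\Big(\frac aX,\frac nY\Big)\Big)
\ll\Big(Y+\frac{1+Z}\omega\Big)\Big(1+\frac{X\omega}{(1+Z)^2}\Big).
$$
\end{lem}

\begin{proof}
Put $R=(1+Z)/\omega$ and $\mathcal I(\zeta)=\int w(u)e(\pm Z\psi(u)-\zeta\cdot u)du$. We claim that
\begin{equation}\label{claim}
\mathcal I(\zeta)\ll\frac{\omega}{1+Z}\Big(1+\frac{|\zeta|}R\Big)^{-4},
\end{equation}
with a further factor $(1+Z)^{-1}$ if $\zeta_1=0$. By Poisson summation, our sum is
$XY\sum\mathcal I(\zeta)$, taken over $\zeta\in X\mathbb Z\times Y(\mathbb Z-\vartheta)$. The claim
bounds it by
$$
\frac{XY\omega}{1+Z}\Big(\frac1{1+Z}+\frac RX\Big)\Big(1+\frac RY\Big),
$$
which is the assertion.

We now prove the claim. The support of $w$ lies within $O(\omega)$ of the curve $\gamma(u)=s$, which
is a smooth graph $u_1=\chi(u_2)$. A smooth partition of unity in $u_2$ at the scale $\sqrt\omega$
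cuts it into $O(\omega^{-1/2})$ pieces. On a piece near $u_2=u_0$, substitute
$$
u_1=\chi(u_0)+\chi'(u_0)\sqrt\omega\,v_2+\omega v_1,\qquad u_2=u_0+\sqrt\omega\,v_2 .
$$
Then $v=O(1)$ and the Jacobian is $\omega^{3/2}$. Up to a constant, $\zeta\cdot u$ becomes
$\zeta'\cdot v$, where $\zeta_1'=\omega\zeta_1$ and $|\zeta'|\gg\omega|\zeta|$.

For $z$ between $s$ and $s'$, put $p=(z-\gamma(u))/\omega$. Near the support we have $p\asymp1$ and
$\partial p/\partial v_1\asymp1$. All derivatives of $p$ in $v$ are bounded. For
$\partial p/\partial v_2$ this holds because the $v_2$-axis is tangent to the curve at $v=0$. Hence
the amplitude and $\psi$ have bounded derivatives in $v$, and $\partial\psi/\partial v_1\asymp1$.

Let $\partial$ denote differentiation along a vector $(\xi_1,\xi_2)$ in the $v$-plane. The convexity
of $\gamma$ gives $-\partial^2p\gg\xi_2^2$. Therefore
$$
-\frac{\partial^2\sqrt{u_2p}}{\sqrt{u_2p}}
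=\frac14\Big(\frac{\partial p}p-\frac{\partial u_2}{u_2}\Big)^2-\frac{\partial^2p}{2p}
\gg\Big(\frac{\xi_1}p\frac{\partial p}{\partial v_1}+O(|\xi_2|)\Big)^2+\xi_2^2\gg\xi_1^2+\xi_2^2 .
$$
So the Hessian of $\psi$ in $v$ is uniformly negative definite. By stationary phase
\cite[Chapter VIII]{St}, the $v$-integral is $O((1+Z)^{-1})$ for every $\zeta'$. If $\zeta_1=0$,
integration by parts in $v_1$ improves this to $O((1+Z)^{-2})$. If $|\zeta'|$ exceeds a large
multiple of $1+Z$, integration by parts gives $O(|\zeta'|^{-6})$. Adding up the pieces proves the
claim.
\end{proof}

The following large sieve inequality is the main step of the paper.

\begin{lem}\label{LLS} Let $A,Q,L\gg1$ and $K>0$. Let $\cP$ be a measurable subset of a fixed compact
interval in $(0,\infty)$, and let $\mathcal F$ be a set of integer pairs $(a,q)$ with $a\asymp A$,
$q\asymp Q$. Let $\nu(a,q)$ be integers which, for each $q$, fall at most $\mu_0$ times into any
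residue class modulo $q$. Then for any complex numbers $b_m$,
\begin{multline*}
K\int_\cP\sum_{(a,q)\in\mathcal F}\frac1q\bigg|\sum_{m\asymp L}b_mS(\nu(a,q),m;q)\,
e\Big(K\rho\,\gamma\Big(\frac aA,\frac qQ\Big)\Big(\frac mL\Big)^{1/3}\Big)\bigg|^2d\rho\\
\ll(\mu_0L+K|\cP|\Omega)\|b\|^2,
\end{multline*}
where $\Omega=Q^2\sqrt{A(A+K)(1+QK^2/L)}$.
\end{lem}

\begin{proof}
Write $\gamma_{a,q}=\gamma(a/A,q/Q)$. By duality it suffices to show, for a fixed nonnegative
$W\in C_c^\infty(0,\infty)$ and arbitrary $\beta_\rho(a,q)$ supported on $\mathcal F$, that
\begin{multline}\label{dual}
\sum_mW\big((m/L)^{1/3}\big)\bigg|\int_\cP\sum_{a,q}\frac{\beta_\rho(a,q)}{\sqrt q}
S(\nu(a,q),m;q)e\big(K\rho\gamma_{a,q}(m/L)^{1/3}\big)d\rho\bigg|^2\\
\ll\Big(\frac{\mu_0L}K+|\cP|\Omega\Big)\int_\cP\|\beta_\rho\|^2d\rho .
\end{multline}
We expand the square, open the Kloosterman sums and apply Poisson summation in $m$. Put
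$\beta_i=\beta_{\rho_i}$ and $\nu_i=\nu(a_i,q_i)$. The left side of \eqref{dual} becomes
$\iint_{\cP^2}\sum_{h\in\mathbb Z}\Sigma_h\,d\rho_1d\rho_2$, where
$$
\Sigma_h=\sum_{x_2q_1-x_1q_2=h}\frac{L}{\sqrt{q_1q_2}}\sum_{a_1,a_2}
\beta_1(a_1,q_1)\overline{\beta_2(a_2,q_2)}\,
e\Big(\frac{\nu_1\bar x_1}{q_1}-\frac{\nu_2\bar x_2}{q_2}\Big)I(\xi,\eta).
$$
Here $(x_1/q_1,x_2/q_2)$ runs over pairs of reduced fractions, modulo simultaneous translation by
integers, and
$$
I(\xi,\eta)=\int3u^2W(u)e(\xi u-\eta u^3)du,\quad
\xi=K(\rho_1\gamma_{a_1,q_1}-\rho_2\gamma_{a_2,q_2}),\quad\eta=\frac{hL}{q_1q_2}.
$$

If $h=0$, the two fractions coincide. These terms contribute
$$
\sum_q\frac Lq\sum_{\substack{x\bmod q\\(x,q)=1}}\int3u^2W(u)
\bigg|\sum_ae\Big(\frac{\nu(a,q)x}q\Big)\int_\cP\beta_\rho(a,q)e(K\rho\gamma_{a,q}u)d\rho\bigg|^2du .
$$
We drop the condition $(x,q)=1$, use orthogonality in $x$, and apply Plancherel's theorem in $u$.
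This gives $O(\mu_0LK^{-1}\int\|\beta_\rho\|^2d\rho)$.

Exchanging the two indices shows that the total contribution of $h<0$ is the complex conjugate of
that of $h>0$. So it remains to prove, for fixed $\rho_1,\rho_2$, that
\begin{equation}\label{off}
\sum_{h\ge1}|\Sigma_h|\ll\Omega\|\beta_1\|\|\beta_2\| .
\end{equation}
Given $h$, the fraction $x_1/q_1$ determines $q_2$ modulo $q_1$. Hence each $q_1$ occurs in $O(Q)$
pairs of fractions, and likewise each $q_2$.

Put $\Theta=hL/Q^2\asymp\eta$. If $\Theta<1$ we use $I\ll1$. If $\Theta\ge1$, stationary phase gives
\begin{equation}\label{sp}
I(\xi,\eta)=\eta^{-1/2}V(\xi/\eta,\eta)\,e\big(2(\xi/3)^{3/2}\eta^{-1/2}\big)+O(\Theta^{-2}).
\end{equation}
Here $V(v,\eta)$ vanishes unless $v$ lies in a fixed compact subset of $(0,\infty)$, and
$\partial_v^i(\eta\partial_\eta)^jV\ll1$. Estimated trivially, the terms with $\Theta<1$ and the
error in \eqref{sp} contribute
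$$
\ll\frac LQ\,AQ\|\beta_1\|\|\beta_2\|\sum_{h\ge1}(1+hL/Q^2)^{-2}\ll AQ^2\|\beta_1\|\|\beta_2\|
$$
to \eqref{off}, which is admissible.

Let $\Sigma_h'$ be the contribution of the main term of \eqref{sp} to $\Sigma_h$, and put
$\omega=\Theta/K\ge1/K$. Since $\xi\ll K$, this contribution vanishes unless $\omega\ll1$, that is,
unless $h\ll KQ^2/L$. Cauchy's inequality gives
\begin{equation}\label{CS}
|\Sigma_h'|^2\ll\frac{L^2}{Q\Theta}\|\beta_2\|^2\sum_{q_1}\mathcal T(q_1),
\end{equation}
where
$$
\mathcal T(q_1)=\sum_{\substack{x_1\bmod q_1,\ q_2\asymp Q\\ h\bar x_1\equiv-q_2\ (q_1)}}\ \sum_{a_2\asymp A}
\bigg|\sum_{a_1}\beta_1(a_1,q_1)V\Big(\frac\xi\eta,\eta\Big)
e\Big(\frac{\nu_1\bar x_1}{q_1}+\frac{2(\xi/3)^{3/2}}{\eta^{1/2}}\Big)\bigg|^2 .
$$

Fix $q_1$ and let $d=(h,q_1)$. The congruence forces $q_2=dn$ and
$\bar x_1\equiv z_0n+iq_1/d\pmod{q_1}$, where $0\le i<d$ and $z_0$ depends only on $h$ and $q_1$.
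For fixed $i$, the phase $\nu_1\bar x_1/q_1$ is therefore linear in $n$. By positivity we extend the
sum to all integers $a_2,n$, with a smooth weight in $u=(a_2/A,dn/Q)$, and we expand the square.

Put $s=(\rho_1/\rho_2)\gamma_{a_1,q_1}$. Then
$$
\frac\xi\eta=C_1u_2\frac{s-\gamma(u)}\omega,\qquad
\frac{2(\xi/3)^{3/2}}{\eta^{1/2}}=C_2K\Big(\frac{u_2}\omega\Big)^{1/2}(s-\gamma(u))^{3/2},
$$
where $C_1,C_2\asymp1$ depend only on $\rho_2$ and $q_1/Q$. Thus only pairs with
$|a_1-a_1'|\ll\omega A$ occur. For $a_1\ne a_1'$ we apply Lemma \ref{Lconc} with $X=A$, $Y=Q/d$ and
$Z\asymp K|a_1-a_1'|/A$. Since $(1+Z)/\omega\ll K$, the sum over $a_2,n$ is
$$
\ll(Q/d+K)\big(1+A\omega(1+K|a_1-a_1'|/A)^{-2}\big).
$$
For $a_1=a_1'$ it is trivially $\ll A(1+\omega Q/d)\le A\omega(Q/d+K)$. Summing over $a_1,a_1'$ and
$i$, and using $d\le h$, we get
$$
\mathcal T(q_1)\ll(Q+hK)A\omega(1+A/K)\sum_{a_1}|\beta_1(a_1,q_1)|^2 .
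$$
So \eqref{CS} gives
$$
\Sigma_h'\ll\frac LK\sqrt{A(A+K)(1+hK/Q)}\;\|\beta_1\|\|\beta_2\| .
$$
Summing over $h\ll KQ^2/L$ proves \eqref{off}, and with it the lemma.
\end{proof}

\section{Proof of Theorem 1}

\subsection{A large value estimate for the symmetric square}

Define
$$
F_M(t)=\sup_{w\in\cW}\Big|\sum_m\lambda(m)w(m/M)e\big(t(m/M)^{1/4}\big)\Big| .
$$

\begin{thm}\label{T4} Let $\tau\ge1$ and $1/2\le M\le\tau^2$. If $t_1,\dots,t_J\in[\tau,4\tau]$ are
well spaced, then
$$
\sum_{j\le J}F_M(t_j)^2\ll M^{5/3}\tau^{1/3}J^{2/3+\eps}.
$$
\end{thm}

For the eighth moment it is essential that no factor $M^\eps$ appears here.

\begin{proof}
By Lemma \ref{Lcoef} and \eqref{HM}, the sum is $\ll\min(JM^2,M^2+M\tau)$. If $M\le\tau$, this is
$\ll(JM^2)^{2/3}(M\tau)^{1/3}$, as required. If $\tau\le M\le J^2\tau$, it is $\ll M^2$, which also
suffices. So suppose that $M>J^2\tau$, and put
$$
E=\frac M\tau,\qquad Q=\Big(\frac{M^4}{J^2\tau}\Big)^{1/9},\qquad K=\frac M{Q^2},\qquad
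L=\frac{M^2}{Q^3}=(M^2J^2\tau)^{1/3}.
$$
Then
\begin{equation}\label{par}
M\le Q^3\le ME,\qquad K\ge M^{1/9},\qquad L=QK^2=JQ^{3/2}\tau^{1/2}\ge\tau .
\end{equation}

Let $g_j(z)=w_j(z/M)e(t_j(z/M)^{1/4})$ with $w_j\in\cW$, and let $g=\sum_j\theta_jg_j$ with
$\sum|\theta_j|^2=1$. By duality it suffices to prove that
\begin{equation}\label{goal}
\sum_n\lambda(n)g(n)\ll(ML)^{1/2}J^\eps .
\end{equation}
Integration by parts gives $\int g_i\bar g_j\ll M(1+|t_i-t_j|)^{-2}$, and so $\int|g|^2\ll M$. Let
$C_0$ be a large constant.

\medskip\noindent{\it Case 1: $Q\le C_0E$.} We apply Lemma \ref{LVor} with $q=1$. By integration by
parts, the dual sum may be cut at $m\ll\tau^3/M=M^2/E^3\ll L$, with a negligible error. For a dyadic
range $m\asymp L_1$, put $K_1=(L_1M)^{1/3}\ll\tau$. By \eqref{sep}, \eqref{mvt} and Lemma \ref{Lcoef},
$$
\int_{z\asymp M}\Big|\sum_{m\asymp L_1}\lambda(m)\mathcal J_\pm(mz)\Big|^2dz
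\ll\frac{ML_1}{K_1^3}(K_1+L_1)=K_1+L_1 .
$$
Cauchy's inequality and summation over the dyadic ranges give \eqref{goal}.

\medskip\noindent{\it Case 2: $Q>C_0E$.} We proceed in three steps.

\smallskip\noindent{\it Step 1. Dissection.} Let $\psi_0\ge0$ be smooth, equal to $1$ on $[-1,1]$
and supported in $[-2,2]$. For reduced fractions $a/q$ with $1\le q\le Q$, put
$$
\psi_{a/q}(\alpha)=\psi_0(Q(q\alpha-a))\Big/\sum_{a'/q'}\psi_0(Q(q'\alpha-a')).
$$
By Dirichlet's theorem the denominator is at least $1$. It has at most nine nonzero terms. Indeed,
if $a/q$ is the one with the largest $q$, then each $a'/q'$ is determined by the integer
$aq'-a'q\in[-4,4]$. Thus the $\psi_{a/q}$ form a partition of unity, and
$\psi_{a/q}^{(i)}\ll Q^{2i}$.

With $\hat g(\alpha)=\int g(z)e(-\alpha z)dz$ we have
$$
g(z)=\sum_{a/q}e(az/q)g_{a/q}(z),\qquad
g_{a/q}(z)=\int(\hat g\,\psi_{a/q})(a/q+\beta)e(\beta z)d\beta .
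$$
By Plancherel's theorem,
\begin{equation}\label{planch}
\sum_{a/q}\int|g_{a/q}|^2\ll M .
\end{equation}
The transform $\hat g(\alpha)$ is negligible unless $\alpha$ is positive and $\alpha\asymp1/E$. As
$C_0$ is large, we need only keep fractions with $a\asymp q/E$, and then $\alpha\asymp1/E$
throughout the support of $\psi_{a/q}$.

We sort these fractions into ranges $Q/2r<q\le Q/r$, with $r=1,2,4,\dots$. Since $a\ge1$, we have
$r\ll Q/E$. From $Q^3\ge M$ and $Q\ge E$ it follows that
\begin{equation}\label{rcond}
MEr^{1/2}\ll M(EQ)^{1/2}\le Q^4 .
\end{equation}

\smallskip\noindent{\it Step 2. Localization.} For $\alpha\asymp1/E$, stationary phase gives
$$
\hat g_j(\alpha)=(ME)^{1/2}V_j(E\alpha)e(\phi_j(\alpha)),\qquad
-\phi_j'(\alpha)=z_j(\alpha):=M\Big(\frac{t_j}{4M\alpha}\Big)^{4/3},
$$
where $V_j$ and its derivatives are bounded. In particular $|\hat g|^2\ll JME$. By \eqref{rcond},
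the function $z_j$ varies by $O(ME/(qQ))=O(r^{1/2}Q^2)$ on the support of $\psi_{a/q}$. Also
$z_j^{(i)}\ll ME^i\ll Q^{2i+2}$ for $i\ge1$. So if $|z-z_j(a/q)|$ exceeds a large multiple of
$r^{1/2}Q^2$, repeated integration by parts gives
\begin{equation}\label{loc}
(g_j)_{a/q}(z)\ll\frac{(ME)^{1/2}}{qQ}\Big(\frac{Q^2}{|z-z_j(a/q)|}\Big)^B .
\end{equation}

For each fraction we parametrize $z\asymp M$ by
$$
z=M\rho^3(Ea/q)^{-4/3}.
$$
Then $\rho$ lies in a fixed compact interval in $(0,\infty)$. The point $z_j(a/q)$ corresponds to
$\rho_j=(t_j/4\tau)^{4/9}$, which does not depend on $a/q$. Let $C$ be a large constant. We divide
the $\rho$-interval into sets $\cP_0,\cP_1,\dots$ according to the value of
$\min_j|\rho-\rho_j|K/(Cr^{1/2})$. This value lies in $[0,1]$ on $\cP_0$, and in $(2^{i-1},2^i]$ on
$\cP_i$ for $i\ge1$. Then
\begin{equation}\label{shell}
|\cP_i|\ll\frac{2^iJr^{1/2}}K,\qquad\int_{\rho\in\cP_i}|g_{a/q}(z)|^2dz\ll2^{-Bi}\frac{JME}{qQ}.
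\end{equation}
The second bound follows from Plancherel's theorem when $i=0$. When $i\ge1$ it follows from
\eqref{loc} and $|g_{a/q}|^2\le\sum_j|(g_j)_{a/q}|^2$, since $M/K=Q^2$.

Let $\mathcal G$ be the sum of the integrals in \eqref{shell} over the fractions with
$Q/2r<q\le Q/r$ and $\ell\mid q$. There are at most $Q/(r\ell)$ such $q$, and $O(q/E)$ numerators for
each. Combining \eqref{planch} and \eqref{shell}, with $B=1/\eps$, we get
\begin{equation}\label{G}
\mathcal G\ll M\min\Big(1,\frac{2^{-Bi}J}{r\ell}\Big)\le4^{-i}M\Big(\frac J{r\ell}\Big)^{2\eps}.
\end{equation}

\smallskip\noindent{\it Step 3. The dual sum.} Let $W_0\in C_c^\infty(0,\infty)$ equal $1$ on
$[1/4,2]$. For each fraction we apply Lemma \ref{LVor} with $f(z)=W_0(z/M)g_{a/q}(z)$. The
frequencies of $g_{a/q}$ satisfy $|\beta|\le2/(qQ)$, and $M/(qQ)\ge M^{1/9}$. Integration by parts
therefore cuts the dual sum at $\ell^2m\ll L$, with a negligible error.

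We split $m$ into dyadic ranges $m\asymp L_1$ and write $\ell^2L_1=\sigma^3L$, so that $\sigma\ll1$.
By Cauchy's inequality,
\begin{equation}\label{GH}
\sum_n\lambda(n)g(n)\ll1+\sum_\pm\sum_{r,\ell,\sigma,i}(\mathcal G\mathcal H)^{1/2}.
\end{equation}
Here, with the same fractions as in $\mathcal G$,
$$
\mathcal H=\sum_{a/q}\int_{\rho\in\cP_i}\bigg|\frac\ell{q^2}\sum_{m\asymp L_1}\lambda(\ell,m)
S\Big(\pm\bar a,m;\frac q\ell\Big)\mathcal J_\pm\Big(\frac{\ell^2mz}{q^3}\Big)\bigg|^2dz .
$$
Put $q'=q/\ell$, $A_1=Q/(rE)$, $Q_1=Q/(r\ell)$ and $K_1=3\sigma rK$. Then
$$
3\Big(\frac{\ell^2mz}{q^3}\Big)^{1/3}=K_1\rho\,\gamma\Big(\frac a{A_1},\frac{q'}{Q_1}\Big)\Big(\frac m{L_1}\Big)^{1/3}.
$$

We separate the variables by \eqref{sep} and apply Lemma \ref{LLS}, taking complex conjugates if the
phase has a minus sign. Since $a\ll q$, we may take $\mu_0\ll\ell$. Using
$K_1^3q^3\asymp\ell^2L_1M$ and Lemma \ref{Lcoef}, we obtain
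$$
\mathcal H\ll\ell^{-1+\eps}(\ell L_1+K_1|\cP_i|\Omega_1),\qquad
\Omega_1=Q_1^2\sqrt{A_1(A_1+K_1)(1+Q_1K_1^2/L_1)} .
$$
By \eqref{par} we have $Q/E\le K$. Hence \eqref{par} and \eqref{shell} give
$$
A_1(A_1+K_1)\ll\frac{QK}E=\frac\tau Q,\qquad1+\frac{Q_1K_1^2}{L_1}\ll\frac{r\ell}\sigma,\qquad
K_1|\cP_i|\ll2^iJ\sigma r^{3/2}.
$$
It follows that
$$
K_1|\cP_i|\Omega_1\ll2^i\sigma^{1/2}\ell^{-3/2}JQ^{3/2}\tau^{1/2}=2^i\sigma^{1/2}\ell^{-3/2}L .
$$
Since $\ell L_1=\sigma^3L/\ell$, we conclude that $\mathcal H\ll2^i\sigma^{1/2}\ell^{-2+\eps}L$.
Together with \eqref{G} this gives
$$
(\mathcal G\mathcal H)^{1/2}\ll(ML)^{1/2}J^\eps\,r^{-\eps}\ell^{-1-\eps/2}\sigma^{1/4}2^{-i/2}.
$$
The variables $r\ge1$ and $\sigma\ll1$ run through geometric progressions, so all four sums in
\eqref{GH} converge. This proves \eqref{goal}, and Theorem \ref{T4} follows.
\end{proof}

\subsection{Large values of the Rankin--Selberg sums}

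Fix a smooth nonincreasing function $W$ with $W=1$ on $[0,1]$ and $W=0$ on $[2,\infty)$. Put
$w(u)=u^{-7/8}(W(u)-W(2u))$. Let $\tau$ be large and $1\le N\le\tau^2$. For $t\in[\tau,2\tau]$ write
$$
G_N(t):=\sum_nc_nw(n/N)e\big(t(n/N)^{1/4}\big)=\sum_DG_{N,D}(t).
$$
Here $D\le2N$ runs over the powers of $2$, and
$$
G_{N,D}(t):=\sum_{D\le d<2D}\sum_m\lambda(m)w(dm/N)e\big(t(dm/N)^{1/4}\big).
$$
From now on $M=N/D$ and $E=N/\tau$. Clearly
\begin{equation}\label{GF}
|G_{N,D}(t)|\le\sum_{D\le d<2D}F_M\big(t(d/D)^{1/4}\big).
\end{equation}

\begin{lem}\label{LLV} Suppose that $|G_{N,D}(t_j)|\ge\delta N$ at $J\ge1$ well spaced points
$t_j\in[\tau,2\tau]$.

{\rm(a)} If $D\le\tau^{1/2}$, then $J\ll(JD)^\eps(\delta^6E)^{-2}$.

{\rm(b)} If $D>\tau^{1/2}$ and $E\ge1$, then $\delta\ll E^{-1/4}$.

{\rm(c)} If $N\ge\tau^{9/10}$, then $\delta^6\ll\min(D^{-3},(\log\tau)^{-1})+\tau^{-1/10}$.

{\rm(d)} If $N\ge\tau^{9/10}$ and $\delta\ge N^{-1/6}$, then $J\ll D^\eps\delta^{-2}$.
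\end{lem}

\begin{proof}
(a) Let $f_i$ be the supremum of $F_M$ on $[\tau+i,\tau+i+1)$. Let $r_i$ be the number of pairs
$(j,d)$ for which $t_j(d/D)^{1/4}$ lies in this interval, so that $\sum r_i=JD$. By Theorem \ref{T4},
the $n$-th largest of the $f_i^6$ is $\ll M^5\tau n^{-1+\eps}$. Hence
$\sum_{r_i\ne0}f_i^6\ll M^5\tau(JD)^\eps$.

The sum $\sum r_i^2$ is at most the number of solutions of $|t_{j'}-t_j(d/d')^{1/4}|\le1$. Fix $j$.
Distinct values of $d/d'$ differ by at least $1/(4D^2)\ge1/(4\tau)$. So each $j'$ allows $O(1)$
values of $d/d'$, and each value allows $O(1)$ indices $j'$. There are $O(s)$ values with reduced
denominator $s$, and each comes from $O(D/s)$ pairs $(d,d')$. Thus $O(J)$ values come from
$O(DJ^{1/2})$ pairs. This shows that $\sum r_i^2\ll DJ^{3/2}$.

By \eqref{GF} and H\"older's inequality,
$$
J\delta N\le\sum r_if_i\le\Big(\sum r_i\Big)^{2/3}\Big(\sum r_i^2\Big)^{1/6}\Big(\sum_{r_i\ne0}f_i^6\Big)^{1/6}
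\ll J^{11/12}NE^{-1/6}(JD)^\eps .
$$
This is (a).

(b), (c) If $D\le\tau$, the points $t(d/D)^{1/4}$ are well spaced. Then \eqref{GF}, Cauchy's
inequality and \eqref{HM} give
\begin{equation}\label{II}
\delta^2\ll D^{-1}+\min(E^{-1},D\tau^{1/2}/N).
\end{equation}
For every $D$, the exponent pair $(1/6,2/3)$ applied to the sum over $d$ gives
\begin{equation}\label{I}
\delta^2\ll\tau^{1/3}D^{-1}+\tau^{-2}.
\end{equation}
As $E\le\tau$, part (b) follows from \eqref{II} when $D\le\tau$, and from \eqref{I} when $D>\tau$.

Now let $N\ge\tau^{9/10}$. We use \eqref{II} for $D\le\tau^{11/30}$ and \eqref{I} otherwise, and get
$\delta^2\ll D^{-1}+\tau^{-1/30}$. If $D\le\log\tau$, the second bound of Lemma \ref{Lcoef} also
gives $\delta\ll(\log\tau)^{-1/6}$. This proves (c).

(d) If $D\le N^{1/20}$, we apply \eqref{HM} for each $d$ in \eqref{GF} and obtain
$J\delta^2N^2\ll N^2+JND\tau^{1/2}$. If $D>N^{1/20}$, we apply \eqref{HM} to $G_{N,D}$ as a single
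sum over $n=dm$, whose coefficients are $O(N^\eps)$. This gives
$J\delta^2N^2\ll D^\eps(N^2+JN\tau^{1/2})$. Since $\delta^2N^2\ge N^{5/3}$ and
$\tau^{1/2}\le N^{5/9}$, the last term can be absorbed on the left in both cases.
\end{proof}

\subsection{Proof of Theorem 1}

Let $T$ be large, $\cL=\log T$ and $T\le x\le2T$. Write $\|f\|_p^p=T^{-1}\int_T^{2T}|f(x)|^pdx$.
Define
$$
\cR(x;y)=(2\pi)^{-2}\sum_n\frac{c_n}{n^{7/8}}W\Big(\frac ny\Big)\cos\Big(8\pi\sqrt[4]{nx}-\frac\pi4\Big).
$$
Let $Y$ be the power of $2$ in $(T/2,T]$. We take $N=uY$ in Lemma \ref{LIMT} and integrate against
$-W'(u)du$. This gives
\begin{equation}\label{trunc}
x^{-9/8}\Delta_1(x;\varphi)=\cR(x;Y)+O(T^{-1/8+\eps}).
\end{equation}
For $N=1,2,4,\dots,Y$ put $S_N(x)=\cR(x;N)-\cR(x;N/2)$. Then $\cR(x;Y)=\sum_NS_N(x)$, and
$$
S_N(x)\ll N^{-7/8}\big|G_N\big(4(Nx)^{1/4}\big)\big| .
$$
We take $\tau=4(NT)^{1/4}$. Then $N\le\tau^2$, $\tau\ge T^{1/4}$ and $E=\frac14(N^3/T)^{1/4}$.

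If $E\le1$, we have trivially $S_N\ll N^{1/8}\ll T^{1/24}$. If $E\ge1$, parts (a) and (b) of
Lemma \ref{LLV} with $J=1$ give $S_N\ll N^{1/8+\eps}E^{-1/6}$. In both cases
\begin{equation}\label{sup}
S_N(x)\ll T^{1/24+\eps}.
\end{equation}
Since $9/8+1/24=7/6$, this proves \eqref{point}.

We turn to the moments. By \eqref{fourth} and the trivial bound,
\begin{equation}\label{small}
\|S_N\|_p^p\ll N^\eps\big(N^{p/8-2}+N^{p/8}/\tau\big)\qquad(p\ge4).
\end{equation}
In particular $\|S_N\|_8^8\ll N^{-1/10}$ when $N<\tau^{9/10}$.

Suppose now that $N\ge\tau^{9/10}$. Let $J(\delta)$ be the largest number of points in
$[\tau,2\tau]$, at mutual distances at least $1$, at which $|G_{N,D}|\ge\delta N$. Summing over
dyadic $\delta\ge N^{-1/6}$, we have
$$
\mathcal E_{N,D}:=\frac1{N^7\tau}\int_\tau^{2\tau}|G_{N,D}(t)|^8dt\ll N^{-1/3}+E\sum_\delta J(\delta)\delta^8 .
$$
Put $\eta_D=\min(D^{-3},\cL^{-1})+T^{-1/40}$. By (c) and (d), the last term is $\ll D^\eps E\eta_D$.

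We claim that this term is also $\ll D^\eps E^{-1/6}$. For $E\le1$ this follows from the bound just
proved. For $E\ge1$ and $D>\tau^{1/2}$ it follows from (b) and (d). For $D\le\tau^{1/2}$ we combine
(a) and (d) with the weights $7/12$ and $5/12$. We get
$EJ(\delta)\delta^8\ll D^\eps\delta^{1/6-\eps}E^{-1/6}$, which is summable over $\delta\ll1$.
Therefore
$$
\mathcal E_{N,D}\ll N^{-1/3}+D^\eps\min(E\eta_D,E^{-1/6}).
$$

As $N$ runs over the powers of $2$, the number $E$ runs through a geometric progression. We apply
Minkowski's inequality and sum over $N$ first, which gives
$$
\sum_{N\ge\tau^{9/10}}\|S_N\|_8\ll T^{-1/200}+\sum_{D\le2T}D^\eps\eta_D^{1/56}\ll\cL^{-1/64}.
$$
Hence for every power of two $y\le Y$,
\begin{equation}\label{tail8}
\big\|x^{-9/8}\Delta_1(x;\varphi)-\cR(x;y)\big\|_8^8\ll y^{-1/10}+\cL^{-1/8}.
\end{equation}
Taking $y=1$ we get \eqref{upper} for $A=8$. The case $A<8$ follows by H\"older's inequality, and the
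case $A>8$ follows with the help of \eqref{point}. This completes the proof of Theorem \ref{T1}.
\qed

\section{Proofs of Theorem 2 and Theorem 3}

Let $3\le k\le8$. It suffices to evaluate the moments over $[T,2T]$. Choose a power of two $y$ with
$y^{3/4}\asymp T^{\delta_k}$. Then $y\le T^{1/19}$ for large $T$. Following \cite{TZZ}, but with a
smooth cutoff, we put
$$
\cR_1=\cR(x;y),\qquad\cR_2=x^{-9/8}\Delta_1(x;\varphi)-\cR_1 .
$$

\subsection{Evaluation of the main term}

\begin{lem}\label{Lmain} We have
$$
\int_T^{2T}x^{9k/8}(\cR_1^k+k\cR_1^{k-1}\cR_2)dx
=\frac{B_k(c)}{(2\pi)^{2k}2^{k-1}}\int_T^{2T}x^{9k/8}dx+O(T^{1+9k/8-\delta_k+\eps}).
$$
\end{lem}

\begin{proof}
For $N\le y$, \eqref{small} gives $\|S_N\|_{12}^{12}\ll N^{-1/2+\eps}$. Hence
\begin{equation}\label{R1}
\|\cR_1\|_{12}\ll1 .
\end{equation}
By \eqref{trunc} we may therefore replace $\cR_2$ by $\cR(x;Y)-\cR_1$.

Expanding the products of cosines, we write $\cR_1^k+k\cR_1^{k-1}(\cR(x;Y)-\cR_1)$ as
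$$
\frac1{(2\pi)^{2k}2^{k-1}}\sum_{\pm,\dots,\pm}\ \sum_{\boldsymbol n}
\frac{c_{n_1}\cdots c_{n_k}}{(n_1\cdots n_k)^{7/8}}\,v(\boldsymbol n)
\cos\Big(8\pi\alpha\sqrt[4]x-\frac{\pi(k-2l)}4\Big).
$$
Here $\alpha=\sqrt[4]{n_1}\pm\cdots\pm\sqrt[4]{n_k}$, and $l$ is the number of minus signs. The weight
$v(\boldsymbol n)$ is bounded, equals $1$ if all $n_j\le y$, and vanishes unless
$n_2,\dots,n_k\le2y$.

By \eqref{Bk} and Lemma \ref{Lroots}, the terms with $\alpha=0$ contribute
$B_k(c)+O(y^{-3/4+\eps})$ to the double sum.

If $\alpha\ne0$, the integral of $x^{9k/8}$ times the cosine is $\ll T^{3/4+9k/8}/|\alpha|$, by the
first derivative test. When $n_1\le2k^4y$ we bound $|\alpha|$ from below by Lemma \ref{Lroots}.
When $n_1>2k^4y$ we have $|\alpha|\gg n_1^{1/4}$. So these terms contribute
$$
\ll T^{3/4+9k/8}y^{4^{k-2}+(k-2)/8}\ll T^{1+9k/8}y^{-3/4}
$$
to the integral, by the definition of $\delta_k$. This proves the lemma.
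\end{proof}

\subsection{Higher-power moments of $\cR_2$}

\begin{lem}\label{LR2} We have
$$
\|\cR_2\|_4^2\ll T^{-\delta_k+\eps},\qquad\|\cR_2\|_p^p\ll T^{-\delta_k+\eps}\quad(3\le p\le7),\qquad
\|\cR_2\|_8^8\ll\cL^{-1/8}.
$$
\end{lem}

\begin{proof}
The last bound is contained in \eqref{tail8}. Let $4\le p\le7$. If $E\ge1$, then \eqref{mvt} gives
$\|S_N\|_2^2\ll T^{-1/4+\eps}$, and so $\|S_N\|_p^p\ll T^{(p-8)/24+\eps}$ by \eqref{sup}. If $E\le1$
we use \eqref{small}, in which $N^{p/8}/\tau\ll T^{(p-8)/24}$. Summing over $N>y$ and using
\eqref{trunc}, we get
$$
\|\cR_2\|_p^p\ll T^\eps\big(y^{p/8-2}+T^{(p-8)/24}\big).
$$
Since $y^{3/4}\asymp T^{\delta_k}$ and $\delta_k\le1/26$, this gives the first bound, and the second
for $p\ge4$. For $3\le p<4$ we use $\|\cR_2\|_p\le\|\cR_2\|_4$.
\end{proof}

\subsection{Completion of the proofs}

By the binomial theorem,
$$
x^{-9k/8}\Delta_1^k(x;\varphi)=\cR_1^k+k\cR_1^{k-1}\cR_2+O\big(|\cR_1|^{k-2}\cR_2^2+|\cR_2|^k\big).
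$$
As $2k-4\le12$, Cauchy's inequality, \eqref{R1} and Lemma \ref{LR2} give
$$
\big\|\cR_1^{k-2}\cR_2^2\big\|_1\le\|\cR_1\|_{2k-4}^{k-2}\|\cR_2\|_4^2\ll T^{-\delta_k+\eps}.
$$
Lemma \ref{Lmain} now yields
$$
\int_T^{2T}\Delta_1^k(x;\varphi)dx=\frac{B_k(c)}{(2\pi)^{2k}2^{k-1}}\int_T^{2T}x^{9k/8}dx
+O\Big(T^{1+9k/8}\big(T^{-\delta_k+\eps}+\|\cR_2\|_k^k\big)\Big).
$$
By Lemma \ref{LR2}, $\|\cR_2\|_k^k$ is $O(T^{-\delta_k+\eps})$ for $k\le7$, and $O(\cL^{-1/8})$ for
$k=8$. Summing over dyadic intervals, we obtain Theorem \ref{T2} and Theorem \ref{T3}. \qed

\end{document}
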